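\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\vs}{\vskip.075in}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\oF}{\overline F}
\newcommand{\uF}{\underline F}
\newcommand{\buc}{\textup{BUC}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[A short proof of the convergence of growth models]{A short proof of the convergence of deterministic growth models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Chatterjee and Souganidis on the scaling limits of monotone deterministic growth models. Several of the limit equations are discontinuous in the gradient, and the original argument relies on a comparison theory for polyhedral Finsler norms due to Morfe and Souganidis. We replace that theory by a one-page argument that serves all the models at once. Its test function is a sum of fourth powers, one for each direction $e_i\pm e_j$. The consistency proofs are also reduced to a few lines each.
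\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the results of Chatterjee and Souganidis \cite{CS}, according to which the scaled heights of many monotone lattice growth models converge to the unique viscosity solution of a first- or second-order partial differential equation. We prove their general convergence theorem \cite[Theorem~3.1]{CS} and all seven limit theorems derived from it, in every dimension and for all bounded uniformly continuous initial data. The only nonelementary result that we quote is the Crandall--Ishii lemma.
\vs

Such limits were obtained for smooth growth rules by Chatterjee \cite{C}, in connection with the universality conjecture for the Kardar--Parisi--Zhang (KPZ) equation. Nonsmooth rules were treated in \cite{CS} by the method of Barles and Souganidis \cite{BS}, which reduces convergence to the consistency of the scheme and a comparison principle for the limit equation. Nearly all the work lies in these two hypotheses.
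\vs

To see the difficulty, suppose that at each step the height at a site of $\Z^d$ is replaced by the median of the $2d$ neighboring heights. The limit under parabolic scaling is
\[
u_t=\tfrac12 u_{x_ix_i}\quad\text{where } |u_{x_i}|<|u_{x_j}| \text{ for all } j\neq i .
\]
The right side jumps across parts of the hyperplanes $u_{x_i}=\pm u_{x_j}$, and the standard comparison theorems do not apply.
\vs

The comparison principle used in \cite{CS} is that of Morfe and Souganidis \cite{MS}, who build on work of Ishii \cite{I2} and of Crandall, Gunnarsson and Wang \cite{CGW}. One finds a polyhedral norm adapted to the equation, checks that the two are compatible, and constructs by mollification a $C^2$ ``shielding norm'' from which the test functions are made. Morfe \cite{M} later treated the infinity Laplacians of arbitrary Finsler norms in bounded domains. The combination of \cite{CS} and \cite{MS} is the only earlier proof known to us of the full set of limit theorems.
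\vs

Our argument uses no Finsler norms and no mollification. When doubling variables we write $x-y=\sum_\nu s_\nu\nu$, where $\nu$ runs over the vectors $e_i\pm e_j$. We keep the coefficients $s_\nu$ as free variables and penalize $\sum_\nu s_\nu^4$. At a maximum point the gradient $p$ has $(p,\nu)$ proportional to $s_\nu^3$. So if $p$ lies on the hyperplane $\nu^\perp$, then $s_\nu=0$, and the penalty is flat to second order in the direction $\nu$. This is exactly what is needed to compare the two sides of the jump. The same penalty works for every model.
\vs

Consistency also becomes short. For the Gibbs dynamics, which occupy five lemmas of \cite{CS}, we group the neighbors into $d$ opposite pairs. For power-like potentials the new height is exactly a weighted average of the centers of the pairs. For the median and the midrange, monotonicity reduces the computation to a symmetric configuration.
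\vs

Several ingredients are borrowed. The penalty $|x-y|^4$ is the classical device for a singularity at $p=0$; see \cite{CGG,ES}. Test functions whose Hessians degenerate along the discontinuities are the basis of \cite{I2,MS}, and test functions chosen after the contact point is known appear in \cite{M}. Our proof of the general convergence theorem keeps the strategy of \cite{BS} and the half-relaxed limits of Barles and Perthame \cite{BP}. The gain in that part is modest: one induction replaces the analysis of maximum points and also yields the initial condition, which the sketch in \cite{CS} omits. It is used like the bump construction in Perron's method \cite{I1}; compare S\^irbu \cite{S}.
\vs

Section~\ref{setup} fixes the notation. Section~\ref{scheme} contains the general convergence theorem and the comparison principle. The hyperbolic and parabolic limits are derived in Sections~\ref{hyp} and~\ref{par}. Two small corrections to statements in \cite{CS} are explained after Theorems~\ref{conv} and~\ref{thmhyp}.

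\section{The general setup}\label{setup}

Let $e_1,\dots,e_d$ be the standard basis of $\R^d$, and set $B=\{\pm e_1,\dots,\pm e_d\}$ and $A=B\cup\{0\}$. A \emph{growth model} is a function $\varphi:\R^A\to\R$ that is nondecreasing in each variable and satisfies $\varphi(0)=0$ and $\varphi(v+k)=\varphi(v)+k$ for constants $k$. Heights evolve on $\Z^d$ by
\[
f(x,n+1)=\varphi\big((f(x+a,n))_{a\in A}\big).
\]

Given $\ep>0$, put $h=\ep$ for the hyperbolic scaling and $h=\sqrt\ep$ for the parabolic one. Write $\buc$ for the bounded uniformly continuous functions. For $u_0\in\buc(\R^d)$, start from $f(x,0)=u_0(hx)$ and set $u^\ep(x,t)=f([x/h],[t/\ep])$, where $[\,\cdot\,]$ is the coordinatewise integer part. Then, for any $T>0$,
\begin{equation}\label{rec}
u^\ep(\cdot,t)=
\begin{cases}
u_0^\ep & \text{if } t\in I_\ep,\\
S(\ep)u^\ep(\cdot,t-\ep) & \text{if } t\in[0,T]\setminus I_\ep,
\end{cases}
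\end{equation}
where $I_\ep=[0,\ep)$, the functions $u_0^\ep=u_0(h[\cdot/h])$ tend uniformly to $u_0$, and
\begin{equation}\label{S}
S(\ep)v(x)=\varphi\big((v(x+ha))_{a\in A}\big).
\end{equation}
The variant $I_\ep=[0,\ep]$, $u^\ep_0=u_0$ is also used in \cite{CS}. Everything below applies to both.

\section{The approximation scheme}\label{scheme}

Let $\mathcal S^d$ be the space of symmetric $d\times d$ matrices. Throughout, $\oF,\uF:\mathcal S^d\times\R^d\to\R$ are respectively upper and lower semicontinuous, and both are nondecreasing in the matrix variable. The limit problem is
\begin{equation}\label{ivp}
\uF(D^2u,Du)\le u_t\le\oF(D^2u,Du)\ \text{ in }\ \R^d\times(0,T],\qquad u(\cdot,0)=u_0 .
\end{equation}
The equation $u_t=F(D^2u,Du)$ stands for \eqref{ivp} with $\oF$ and $\uF$ the upper and lower semicontinuous envelopes of $F$.

\subsection{The general setting and assumptions}

A \emph{subsolution} is a bounded upper semicontinuous function $w$ on $\R^d\times[0,T]$ such that
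\[
g'(t_0)\le\oF(D^2\phi(x_0),D\phi(x_0))
\]
whenever $\phi\in C^2$, $g\in C^1$, and $w(x,t)-\phi(x)-g(t)$ has a local maximum at a point $(x_0,t_0)$ with $0<t_0\le T$. \emph{Supersolutions} are defined symmetrically using $\uF$, and a \emph{solution} is both. This is equivalent to the definition by parabolic semijets in \cite[Section~8]{CIL}.
\vs

A subsolution $w$ can be \emph{extended} to any longer bounded time interval by giving it the value $-C(1+t)$ at the new times, where $C\ge\sup|w|+|\oF(0,0)|$. The result is upper semicontinuous and is a classical subsolution at the new times. At the old times it has no new test functions. Supersolutions are extended likewise by $C(1+t)$.
\vs

Let $S(\ep)$ be maps of the bounded functions on $\R^d$ into themselves, not necessarily of the form \eqref{S}. We make three assumptions. The first is that, for constants $k$,
\begin{equation}\label{mono}
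S(\ep)(v+k)=S(\ep)v+k,\qquad\text{and}\qquad S(\ep)v\le S(\ep)w\ \text{ if }\ v\le w.
\end{equation}
The second is consistency: if $\phi\in C^2(\R^d)$ is constant outside a ball, $p=D\phi(x)$ and $X=D^2\phi(x)$, then
\begin{equation}\label{cons}
\uF(X,p)\le\liminf_{y\to x,\,\ep\to0}\frac{S(\ep)\phi(y)-\phi(y)}{\ep}
\le\limsup_{y\to x,\,\ep\to0}\frac{S(\ep)\phi(y)-\phi(y)}{\ep}\le\oF(X,p).
\end{equation}
The third is comparison: for every subsolution $w$ and supersolution $v$,
\begin{equation}\label{comp}
\text{if } w(\cdot,0)\le u_0\le v(\cdot,0) \text{ for some } u_0\in\buc(\R^d), \text{ then } w\le v .
\end{equation}
This asks less than the comparison hypothesis of \cite{CS}, in which no $u_0$ need lie between the data.

\subsection{Convergence of the approximation scheme}

\begin{theorem}\label{conv}
Assume \eqref{mono}, \eqref{cons} and \eqref{comp}. Let $u^\ep$ satisfy \eqref{rec}, with $|u^\ep|\le M$ for some constant $M$, and let $u_0^\ep\to u_0\in\buc(\R^d)$ locally uniformly. Then \eqref{ivp} has a unique solution $u$. It belongs to $\buc(\R^d\times[0,T])$, and $u^\ep\to u$ locally uniformly in $\R^d\times[0,T]$ as $\ep\to0$.
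\end{theorem}

This is \cite[Theorem~3.1]{CS} with a tacit hypothesis made explicit. The bound on $u^\ep$, which is the first step of the proof there, follows from \eqref{mono} when $S(\ep)0=0$, as for every growth model, or when $\sup|S(\ep)0|=O(\ep)$. Some such condition is needed. For example,
\[
S(\ep)v(x)=(1-\ep^2)v(x)+\ep^2v(x+2e_1/\ep)+\ep^{-3}\mathbf 1_{\{|x|>1/\ep\}}
\]
satisfies \eqref{mono} and is consistent with $u_t=0$, but zero data give $u^\ep(0,t)\ge1/\ep$ for $t>2\ep$.
\vs

The proof rests on the following observation.

\begin{lemma}\label{barrier}
Let $\psi(x,t)=\phi(x)+g(t)$, with $\phi$ as in \eqref{cons} and $g\in C^1([0,T])$. Suppose that $g'>\oF(D^2\phi,D\phi)$ on a compact set $K\subset\R^d\times[0,T]$. If $\ep$ is small enough, and $u^\ep\le\psi$ both outside $K$ and for $t\in I_\ep$, then $u^\ep\le\psi$ everywhere.
\end{lemma}

\begin{proof}
By \eqref{cons} and compactness, for small $\ep$ we have $S(\ep)\phi(x)-\phi(x)\le g(t)-g(t-\ep)$ at all $(x,t)\in K$ with $t\notin I_\ep$. At such a point, if $u^\ep\le\psi$ at time $t-\ep$, then \eqref{mono} gives
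\[
u^\ep(x,t)\le S(\ep)\phi(x)+g(t-\ep)\le\psi(x,t).
\]
The claim follows by induction on the number of time steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}]
Let $u^\star(x,t)$ and $u_\star(x,t)$ be the upper and lower limits of $u^\ep(y,\tau)$ as $(y,\tau,\ep)\to(x,t,0)$. We argue for $u^\star$; the statements for $u_\star$ are symmetric.
\vs

\emph{The initial condition.} Let $\omega$ be the modulus of continuity of $u_0$. Fix a smooth $\chi\ge0$ with $\chi(0)=0$ and $\chi=1$ outside the unit ball. For $x_0\in\R^d$ and $r>0$, the lemma applies to $K=\{|x-x_0|\le r\}\times[0,T]$ and
\[
\psi(x,t)=u_0(x_0)+\omega(r)+r+2M\chi\big((x-x_0)/r\big)+C_rt,
\]
with $C_r>0$ large and independent of $x_0$. Hence
\begin{equation}\label{init}
u^\star(\cdot,t)\le u_0+\mu(t),\qquad\text{where }\ \mu(t)=\inf_{r>0}\,(\omega(r)+r+C_rt).
\end{equation}
Note that $\mu(t)\to\mu(0)=0$ as $t\to0$.
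\vs

\emph{The equation.} Suppose that the subsolution inequality for $u^\star$ fails at $(x_0,t_0)$ for some test function $\psi=\phi+g$. We may alter $\phi$ and $g$, keeping their derivatives at that point, so that $\psi=u^\star$ at $(x_0,t_0)$, $\psi>u^\star$ elsewhere, $g\in C^1([0,T])$, and, for large $|x|$, $\phi$ is constant and $\psi\ge M+1$. By semicontinuity, $g'>\oF(D^2\phi,D\phi)$ on a compact neighborhood $K$ of $(x_0,t_0)$ in $\R^d\times(0,T]$. By compactness and the definition of $u^\star$, there is $c>0$ such that $u^\ep\le\psi-c$ outside $K$ for small $\ep$. The lemma then gives $u^\star\le\psi-c$ everywhere, which is false at $(x_0,t_0)$.
\vs

\emph{Conclusion.} Now \eqref{comp} gives $u^\star\le u_\star$. So $u^\ep$ converges locally uniformly to a solution $u$, which is unique by \eqref{comp}. Finally, let $z\in\R^d$ and $0\le\tau<T$. The function $u(x+z,t+\tau)-\omega(|z|)-\mu(\tau)$ is a subsolution up to time $T-\tau$, and by \eqref{init} it starts below $u_0$. Extend it to time $T$ and compare it with $u$. Together with the symmetric bound, this gives $|u(x+z,t+\tau)-u(x,t)|\le\omega(|z|)+\mu(\tau)$.
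\end{proof}

\subsection{The comparison principle}

All the limit equations will be seen to have the following property:
\begin{equation}\label{struct}
\oF(X,p)\le\uF(Y,p)\quad\text{whenever }\ X_{ii}\le Y_{jj}\ \text{ for all $i,j$ with }\ |p_i|=|p_j| .
\end{equation}
The pairs with $i=j$ are included.

\begin{theorem}\label{comparison}
Condition \eqref{struct} implies \eqref{comp}.
\end{theorem}

We use the parabolic Crandall--Ishii lemma \cite[Theorem~8.3]{CIL} in the following form. Let $w$ be a subsolution, $v$ a supersolution, $\Psi\in C^2(\R^{2d})$ and $\gamma>0$. Suppose that $w(x,t)-v(y,t)-\Psi(x,y)-\gamma t$ attains its maximum at a point with $t>0$. Then there are $X,Y\in\mathcal S^d$ such that, at that point and with $W=D^2\Psi$,
\begin{equation}\label{CI}
\gamma\le\oF(X,D_x\Psi)-\uF(Y,-D_y\Psi),\qquad
-(1+\|W\|)I\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le W+W^2 .
\end{equation}
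The bound on time derivatives required in \cite{CIL} holds because $\oF$ and $-\uF$ are locally bounded above. A maximum at $t=T$ becomes an interior one when $w$ and $v$ are extended past $T$.

\begin{proof}[Proof of Theorem~\ref{comparison}]
Let $N$ be the set of nonzero vectors of the form $e_i\pm e_j$, where $1\le i,j\le d$. It spans $\R^d$. Define $P:\R^N\to\R^d$ by $Ps=\sum_{\nu\in N}s_\nu\nu$.
\vs

Suppose that $w(\cdot,0)\le u_0\le v(\cdot,0)$, but that $w-v-\gamma t>2c$ somewhere, for some $\gamma,c>0$. Since $u_0\in\buc(\R^d)$, we can fix $\kappa>0$ so large that
\[
u_0(x)-u_0(x-Ps)\le c+Q(s)\ \text{ for all $x$ and $s$},\qquad\text{where }\ Q(s)=\kappa\sum_{\nu\in N}s_\nu^4 .
\]
Write $\langle x\rangle=(1+|x|^2)^{1/2}$. For small $\delta>0$ the function
\begin{equation}\label{double}
w(x,t)-v(x-Ps,t)-Q(s)-\delta\langle x\rangle-\gamma t
\end{equation}
attains a maximum greater than $c$, say at $(x^\delta,s^\delta,t^\delta)$. The choice of $\kappa$ forces $t^\delta>0$. Also $Q(s^\delta)\le\sup w-\inf v$, so $s^\delta$ converges to some $\bar s$ along a sequence $\delta\to0$.
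\vs

Let $N_0=\{\nu\in N:\bar s_\nu=0\}$. Take a maximal linearly independent subset of $N_0$ and complete it within $N$ to a basis of $\R^d$. Let $Rz\in\R^N$ consist of the coordinates of $z$ in this basis, with all other entries zero. Then $PR=I$, and $R\nu$ is supported in $N_0$ for every $\nu\in N_0$.
\vs

Substitute $s=s^\delta+R(x-y-Ps^\delta)$ in \eqref{double}. Then $x-Ps=y$, so the Crandall--Ishii lemma applies at $(x^\delta,x^\delta-Ps^\delta,t^\delta)$ with
\[
\Psi(x,y)=Q\big(s^\delta+R(x-y-Ps^\delta)\big)+\delta\langle x\rangle .
\]
The first and second derivatives of $\langle x\rangle$ are bounded, so the matrices in \eqref{CI} stay bounded as $\delta\to0$. Passing to a subsequence and using semicontinuity, we obtain $X,Y\in\mathcal S^d$ with
\begin{equation}\label{lim}
\gamma\le\oF(X,p)-\uF(Y,p),\qquad
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le W+W^2,\qquad
W=\begin{pmatrix}J&-J\\-J&J\end{pmatrix},
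\end{equation}
where $p=R^{\top}DQ(\bar s)$ and $J=R^{\top}D^2Q(\bar s)R$.
\vs

We claim that
\begin{equation}\label{key}
J\nu=0\quad\text{for every $\nu\in N$ with }(p,\nu)=0 .
\end{equation}
Varying $s$ along $\ker P$ in \eqref{double} shows that $DQ(s^\delta)$ is orthogonal to $\ker P$. Hence so is $DQ(\bar s)$. Since $R\nu$ differs from the $\nu$-th coordinate vector of $\R^N$ by an element of $\ker P$,
\[
(p,\nu)=(DQ(\bar s),R\nu)=4\kappa\,\bar s_\nu^{\,3}.
\]
Thus $(p,\nu)=0$ implies that $\nu\in N_0$, and so that $R\nu$ is supported in $N_0$. The matrix $D^2Q(\bar s)$ is diagonal, and its entries indexed by $N_0$ vanish. This proves \eqref{key}.
\vs

Now let $|p_i|=|p_j|$, and choose $\eta=\pm e_j$ with $(p,e_i-\eta)=0$. The vector $e_i-\eta$ is zero or lies in $N$, so $J(e_i-\eta)=0$. Therefore $W$ annihilates the vector of $\R^{2d}$ with components $e_i$ and $\eta$. Testing the matrix inequality in \eqref{lim} on this vector gives $X_{ii}\le Y_{jj}$. By \eqref{struct} and \eqref{lim} we get $\gamma\le0$, a contradiction.
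\end{proof}

Let us say that a growth rule has \eqref{ivp} as its \emph{scaling limit} if, for all $u_0\in\buc(\R^d)$ and $T>0$, that problem has a unique solution $u$, this solution lies in $\buc(\R^d\times[0,T])$, and the scaled heights $u^\ep$ converge to it uniformly on $\R^d\times[0,T]$.

\begin{corollary}\label{cor}
If a growth model satisfies \eqref{cons} for a pair $\oF,\uF$ obeying \eqref{struct}, then its scaling limit is \eqref{ivp}.
\end{corollary}

\begin{proof}
Theorems~\ref{conv} and~\ref{comparison} give everything with locally uniform convergence, which is what the theorems of \cite{CS} assert. For uniformity, suppose that $|u^{\ep_n}-u|\ge2c>0$ at $(x_n,t_n)$, with $\ep_n\to0$. Choose $\ep_n'\to0$ such that $|u^{\ep_n'}-u|\le c$ at $(x_n,t_n)$. Along a subsequence, $u_0(\cdot+x_n)$ converges locally uniformly to an element of $\buc(\R^d)$. The maps \eqref{S} commute with translations, and the proof of Theorem~\ref{conv} works along any sequence. Hence $u^{\ep_n}(x_n,\cdot)$ and $u^{\ep_n'}(x_n,\cdot)$ have the same uniform limit on $[0,T]$, a contradiction.
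\end{proof}

In the remaining sections $\phi$, $p$ and $X$ are as in \eqref{cons}, and limits are taken as $y\to x$ and $\ep\to0$.

\section{Hyperbolic scaling examples}\label{hyp}

Every growth model is $1$-Lipschitz for the maximum norm. If it is also positively homogeneous of degree one, then, with $h=\ep$,
\[
\frac{S(\ep)\phi(y)-\phi(y)}{\ep}
=\varphi\Big(\Big(\frac{\phi(y+\ep a)-\phi(y)}{\ep}\Big)_{a\in A}\Big)
\longrightarrow H(p):=\varphi\big(((p,a))_{a\in A}\big).
\]
Condition \eqref{struct} is trivial for $\oF=\uF=H$. Corollary~\ref{cor} gives the following result, which covers Theorems~4.1 and~4.2 of \cite{CS}.

\begin{theorem}\label{thmhyp}
A positively homogeneous growth model has the hyperbolic scaling limit $u_t=H(Du)$. In particular,
\begin{align*}
\varphi(v)&=\max_{a\in A}v_a &&\text{gives}& H(p)&=\max_i|p_i|,\\
\varphi(v)&=v_0+\frac1{2d}\sum_{b\in B}(v_b-v_0)_+ &&\text{gives}& H(p)&=\frac1{2d}\sum_{i=1}^d|p_i| .
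\end{align*}
\end{theorem}

The second rule is monotone because it is the average of $\max(v_b,v_0)$ over $b\in B$. Its Hamiltonian is printed in \cite{CS} with $(p_i)_+$ in place of $|p_i|$, which leaves out the neighbors $-e_i$.

\section{Parabolic scaling examples}\label{par}

Now $h=\sqrt\ep$. We index vectors in $\R^{2d}$ by $k=\pm1,\dots,\pm d$, corresponding to the neighbors $\pm e_1,\dots,\pm e_d$. Define $m_i$ and $q_i$ by $\phi(y\pm he_i)-\phi(y)=m_i\pm q_i$. By Taylor's formula,
\begin{equation}\label{mq}
m_i/\ep\to\tfrac12X_{ii}\qquad\text{and}\qquad q_i/h\to p_i .
\end{equation}

\subsection{Deterministic KPZ-type models}

Let $\varphi(v)=v_0+\Phi((v_b-v_0)_{b\in B})$. Writing subscripts for partial derivatives of $\Phi$, assume that
\begin{equation}\label{kpz}
\Phi\in C^2(\R^{2d}),\qquad\Phi(0)=0,\qquad\Phi_i(0)=\Phi_{-i}(0)\ \text{ for } i=1,\dots,d,
\end{equation}
and that one of the following holds:
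\begin{align}
&\Phi_k\ge0\ \text{ for all $k$, and }\ \textstyle\sum_k\Phi_k\le1,\ \text{ everywhere in }\R^{2d};\label{global}\\
&\Phi_k(0)>0\ \text{ for all $k$, and }\ \textstyle\sum_k\Phi_k(0)<1.\label{local}
\end{align}

Condition \eqref{global} says that $\varphi$ is monotone, and the case \eqref{local} reduces to it. Indeed, let $\ell$ be the linear part of $\Phi$ at $0$, and let $\zeta$ be a smooth compactly supported function equal to $1$ on $[-1,1]^{2d}$. The gradient of $\widetilde\Phi=\ell+\zeta(\cdot/r)(\Phi-\ell)$ is $D\Phi(0)+O(r)$ everywhere, so $\widetilde\Phi$ satisfies \eqref{kpz} and \eqref{global} for small $r$. By \eqref{mono}, its scheme preserves the bounds $|v(\cdot+hb)-v|\le r$ for $b\in B$. These hold for $u_0^\ep$ when $\ep$ is small, and then $\Phi$ and $\widetilde\Phi$ generate the same heights.
\vs

Expand $\Phi$ to second order at $0$. By \eqref{kpz} the $q_i$ cancel in the linear term, so \eqref{mq} shows that $(S(\ep)\phi(y)-\phi(y))/\ep$ tends to
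\begin{equation}\label{Fkpz}
F(X,p)=\sum_{i=1}^d\Phi_i(0)X_{ii}+\frac12\sum_{i,j=1}^d\big(\Phi_{i,j}+\Phi_{-i,-j}-2\Phi_{i,-j}\big)(0)\,p_ip_j .
\end{equation}
Since $\Phi_i(0)\ge0$, the pair $\oF=\uF=F$ obeys \eqref{struct}. Corollary~\ref{cor} yields \cite[Theorem~5.1]{CS}.

\begin{theorem}
Under \eqref{kpz} and either \eqref{global} or \eqref{local}, the parabolic scaling limit is $u_t=F(D^2u,Du)$, with $F$ given by \eqref{Fkpz}.
\end{theorem}

\subsection{Zero temperature dynamics of gradient Gibbs measures}

Let $V:\R\to\R$ be convex and even, with $V(0)=0$ and $V\not\equiv0$. Given neighboring heights $v\in\R^{2d}$, the new height $\Phi(v)$ is the midpoint of the interval of minimizers of $z\mapsto\sum_kV(z-v_k)$. In terms of the one-sided derivatives of $V$, the endpoints of this interval are
\[
\inf\Big\{z:\sum_kV_+'(z-v_k)\ge0\Big\}\qquad\text{and}\qquad\sup\Big\{z:\sum_kV_-'(z-v_k)\le0\Big\}.
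\]
Both are nondecreasing in $v$. Also $\Phi(0)=0$ and $\Phi$ commutes with adding constants, so this is a growth model. We consider three kinds of potential.
\begin{itemize}
\item[(a)] \emph{Power-like potentials.} Near $0$, $V$ is $C^1$ and is twice differentiable except possibly at $0$. Moreover $V''(r)/|r|^\sigma\to\alpha$ as $r\to0$, for some $\sigma>-1$ and $\alpha>0$. This includes the smooth potentials of \cite{CS}, as well as $|r|^{1+\delta}$ for $0<\delta<1$.
\item[(b)] \emph{The solid-on-solid potential} $V(r)=|r|$. Here $\Phi(v)$ is the median, that is, the mean of the two middle entries of $v$.
\item[(c)] \emph{A non-strict minimum.} Here $V$ vanishes exactly on $[-a,a]$ for some $a>0$. When $\max v-\min v\le2a$, $\Phi(v)$ is the midrange $\frac12(\max v+\min v)$. One may also take the midrange as the rule for all $v$, as \cite{CS} does. Consistency involves only small $v$, so both rules are covered.
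\end{itemize}

We next define a set of indices $E(p)$, a dense open set $G\subset\R^d$, and continuous weights $\lambda_i$ on $G$ that sum to one. In case (a) we read $0^\sigma$ as $0$, $1$ or $\infty$ according as $\sigma>0$, $\sigma=0$ or $\sigma<0$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
 & E(p) & G & \lambda_i(p)\\ \hline
\text{(a)} & \{i:p_i=0\} & \{p:0<\sum_j|p_j|^\sigma<\infty\} & |p_i|^\sigma/\sum_j|p_j|^\sigma\\
\text{(b)} & \{i:|p_i|=\min_j|p_j|\} & \{p:\#E(p)=1\} & \mathbf 1_{\{i\in E(p)\}}\\
\text{(c)} & \{i:|p_i|=\max_j|p_j|\} & \{p:\#E(p)=1\} & \mathbf 1_{\{i\in E(p)\}}
\end{array}
\]
The limit operator is
\begin{equation}\label{Fgibbs}
F(X,p)=\frac12\sum_{i=1}^d\lambda_i(p)X_{ii}\qquad\text{for }p\in G .
\end{equation}
Its envelopes equal $F$ for $p\in G$, while
\begin{equation}\label{env}
\oF(X,p)=\frac12\max_{i\in E(p)}X_{ii}\quad\text{and}\quad\uF(X,p)=\frac12\min_{i\in E(p)}X_{ii}\qquad\text{for }p\notin G .
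\end{equation}
Indeed, as $p'\to p$ within $G$, the weights $\lambda_j(p')$ with $j\notin E(p)$ tend to zero. On the other hand, any given $i\in E(p)$ can receive all the weight in the limit. In (a), take $|p_i'|^\sigma$ much larger than the other $|p_j'|^\sigma$; in (b) and (c), break the tie in favor of $i$.
\vs

Condition \eqref{struct} is now evident. For $p\in G$ it uses only $X_{ii}\le Y_{ii}$. For $p\notin G$ it holds because $|p_i|$ has the same value for all $i\in E(p)$. Only consistency remains.

\begin{lemma}\label{gibbscons}
In each of the cases \textup{(a)}, \textup{(b)} and \textup{(c)}, \eqref{cons} holds with these $\oF$ and $\uF$.
\end{lemma}

With Corollary~\ref{cor} this gives the last result, which contains Theorems~5.3, 5.5, 5.7 and~5.11 of \cite{CS}.

\begin{theorem}
In each of the cases \textup{(a)}, \textup{(b)} and \textup{(c)}, the parabolic scaling limit is $u_t=F(D^2u,Du)$, with $F$ given by \eqref{Fgibbs}.
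\end{theorem}

\begin{proof}[Proof of Lemma~\ref{gibbscons}]
Put $E=E(p)$ and $z=S(\ep)\phi(y)-\phi(y)$. Thus $z$ is the value of $\Phi$ at the $2d$ numbers $m_i\pm q_i$, and in particular $z=O(h)$. We take $y$ close to $x$ and $\ep$ small.
\vs

\emph{Case} (a). Near $0$ the function $V'$ is odd and is the integral of $V''$. The equation for the minimizer therefore reads
\[
0=\sum_{i=1}^d\big[V'(q_i+(z-m_i))-V'(q_i-(z-m_i))\big]=2\sum_{i=1}^dc_i\,(z-m_i),
\]
where $c_i\in(0,\infty)$ is the average of $V''$ over the interval with center $q_i$ and radius $|z-m_i|$. (If $z=m_i$, use the radius $\ep$.) Hence
\begin{equation}\label{avg}
\frac z\ep=\sum_{i=1}^d\frac{c_i}{c_1+\dots+c_d}\,\frac{m_i}\ep .
\end{equation}
It follows that $z=O(\ep)$, so all the radii are $o(h)$. By \eqref{mq}, the $i$-th interval, divided by $h$, shrinks to the point $p_i$. Therefore $h^{-\sigma}c_i\to\alpha|p_i|^\sigma$ in $[0,\infty]$.

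If $p\in G$, the weights in \eqref{avg} tend to $\lambda_i(p)$. If $p\notin G$ and $\sigma<0$, the weights with $i\notin E$ tend to zero. If $p\notin G$ and $\sigma>0$, then $E$ contains every index. In each case \eqref{cons} follows from \eqref{mq}.
\vs

\emph{Cases} (b) \emph{and} (c). For each $i\in E$, replace $m_i$ by $\overline m=\max_{j\in E}m_j$. By monotonicity this cannot decrease $\Phi$. All the centers are $O(\ep)$, whereas $|q_i|$ and $|q_j|$ differ by at least a fixed positive multiple of $h$ when $i\in E$ and $j\notin E$.

So in case (b), each pair indexed by $j\notin E$ has one member above and one below all the numbers indexed by $E$. In case (c), it lies between the two members of any pair indexed by $E$. Deleting the pairs with $j\notin E$ thus changes neither the median in (b) nor the midrange in (c). The remaining numbers $\overline m\pm q_i$ are symmetric about $\overline m$, so their median and midrange equal $\overline m$. Hence $z\le\overline m$, and with the symmetric argument we obtain
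\[
\min_{i\in E}m_i\le z\le\max_{i\in E}m_i .
\]
Dividing by $\ep$ and using \eqref{mq} gives \eqref{cons}, whether or not $E$ is a singleton.
\end{proof}

\end{document}
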